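\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\hb}{\hbar}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline{\partial}}
\newcommand{\oz}{\overline{z}}
\newcommand{\wh}{\widehat}
\newcommand{\cX}{\mathfrak X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\aA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\CC}{\mathbf C}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{The quantum cylinder, a partition of unity,\\ and tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Karasev's theorem on the irreducible
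representations, the theta-function K\"ahler form and the reproducing
measure of a quantum cylinder. The terms of the theta-series, divided by
their sum, are translates of one function and add up to~$1$. It follows,
without evaluating any integral, that every positive density of mean~$1$
and period $\hb$ along the axis gives a reproducing measure. Karasev's
measure is one of these, and the classical Liouville measure is another.
One clause of the original theorem and the prefactor in its tunneling
estimate are corrected.
\end{abstract}

\section{Introduction}

A surface of revolution is quantized by replacing its coordinates with
operators. Let $\gamma^t$ be the flow of a vector field $v$ on $\bR^k$,
with integrals $\varkappa_1,\dots,\varkappa_{k-1}$, let $\rho$ be a real
polynomial, and let $\hb>0$. The operators $\aA=(\aA_1,\dots,\aA_k)$,
$\BB$, $\CC$ are required to satisfy
\begin{equation}\label{rel}
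\begin{gathered}
{}[\CC,\BB]=\rho(\aA)-\rho\big(\gamma^{-\hb}(\aA)\big),\qquad
\CC\aA=\gamma^\hb(\aA)\CC,\\
[\aA_\mu,\aA_\nu]=0,\qquad \CC=\BB^*,\qquad \aA=\aA^*.
\end{gathered}
\end{equation}
This algebra has the Casimir elements $\rho(\aA)-\CC\BB$ and
$\varkappa_j(\aA)$. Its classical limit is a Poisson structure on
$\bR^k\times\bC$ with $\{C,A\}=iv(A)C$.

A {\it cylindric leaf\/} is specified by a nonperiodic trajectory
$a(t)=\gamma^t(a_0)$, $t\in\bR$, a constant $K$, and a complex polynomial
$M$ such that
\begin{equation}\label{M}
\rho(a(t))-K=|M(a(t))|^2>0\qquad\text{for all }t.
\end{equation}
The leaf is
\begin{equation}\label{leaf}
\cX=\big\{A=a(t),\ \ C=\overline{M(A)}\,e^{i\varphi}
\ :\ t\in\bR,\ \varphi\in\bR/2\pi\bZ\big\}.
\end{equation}

Karasev \cite[Theorem 7.1]{K} realized \eqref{rel} irreducibly on
antiholomorphic sections over $\cX$ and expressed the quantum K\"ahler form
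and the reproducing measure by theta-functions. Both differ from their
classical counterparts by exponentially small terms, which he called the
{\it tunneling effect}. We take this theorem, with the estimates
(7.13) and (7.14) of \cite{K}, as the main result of that paper and
prove it anew.

In \cite{K} the kernel and the weight of the Hilbert space are found from
two systems of difference equations. The measure is their product,
rewritten by Jacobi's transformation, and irreducibility is stated without
proof. Karasev and Novikova \cite{KN} treat more general complex
structures and also the torus. They start from an orthonormal basis and
reach the measure through Jacobi's transformation and a Gaussian integral
representation of the norm. The same Hilbert space, basis and kernel occur
in the theory of coherent states on a circle \cite{KRP,GO}, where the
Gaussian weight is built in from the start; see also \cite{GI}.

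The proof in Section~2 does not search for the measure. We divide the terms
of the theta-series by their sum and obtain a {\it partition of unity by
translates}. The reproducing property then uses nothing about a positive
density except its period and its mean value. No equations for the kernel
or the weight are solved and no moments are computed. A single Gaussian
Fourier integral remains. It gives the positivity of Karasev's density, its
relation to the Gaussian norm, and the size of the tunneling terms.

The ingredients have predecessors. Stieltjes \cite[\S56]{S} changed the
log-normal weight by a periodic factor without changing its moments, and
Askey \cite{A} found a reciprocal theta-function with the same moments; see
\cite{C}. Lemma~\ref{L1} is a form of this phenomenon. Coherent states built
from the translates of a probability density are studied in \cite{AGH}. The
treatment of the operators in Section~3 is the standard one for weight
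modules over an infinite orbit; see \cite[\S4.2.1]{H}. Our contribution is
to base Karasev's theorem on the partition of unity.

Two assertions of \cite{K} are false as printed, and we prove their sharp
versions. First, the representation is said there to be independent of
$a_0$ up to equivalence. It actually depends on $a_0$ modulo the shift
$\gamma^\hb$ (Theorem~\ref{T} and Example~\ref{E}). Second, the correction
to the K\"ahler form has order $\hb^{-1}e^{-\pi^2/\hb}$ rather than
$e^{-\pi^2/\hb}$ (Section~4). Everything else in the theorem is proved as
stated, for every $\hb>0$.

\section{Partition of unity and reproducing measures}

The trajectory is not periodic, so $t\mapsto a(t)$ is injective. Since also
$M(a(t))\ne0$, the coordinate $z=t+i\varphi$ identifies the leaf
\eqref{leaf} with $\bC/2\pi i\bZ$. In terms of $A$ and $C$ this complex
structure is
\begin{equation}\label{z}
e^z=Ce^{t(A)}/\overline{M(A)}.
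\end{equation}
The bracket $\{C,A\}=iv(A)C$ says that $\{\varphi,t\}=1$. With the
conventions of \cite{K}, the classical form and measure are therefore
$$
\omega_0=d\varphi\wedge dt=\tfrac i2\,d\oz\wedge dz,\qquad
dm^{\omega_0}=dt\,d\varphi=\tfrac12\,d\oz\,dz.
$$

By Laurent's theorem, every antiholomorphic function on $\cX$ has a unique
expansion
\begin{equation}\label{u}
u=\sum_{n\in\bZ}c_nu_n,\qquad u_n=e^{n\oz-\hb n(n+1)/2}.
\end{equation}
Write $\theta(\alpha,q)=\sum_{n\in\bZ}q^{n^2}e^{n\alpha}$ and put
\begin{equation}\label{K}
\cK=\sum_n|u_n|^2=\theta(\oz+z-\hb,\,e^{-\hb}),\qquad
p_n=\frac{|u_n|^2}{\cK}.
\end{equation}
These are functions of $t$ alone, and $\sum_np_n=1$. The series for $\cK$
converges locally uniformly. Hence, by the Cauchy--Schwarz inequality, every
square-summable sequence $(c_n)$ occurs in \eqref{u}. Since
$|u_n|^2=e^{2nt-\hb n(n+1)}$, differentiation in $t$ gives
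\begin{equation}\label{om}
\omega:=i\hb\opa\pa\ln\cK=\frac\hb2(\ln\cK)''\,\omega_0
=2\hb\sum_n(n-N)^2p_n\cdot\omega_0,
\end{equation}
where $N=\sum_nnp_n$. The coefficient is strictly positive, so $\omega$ is
a K\"ahler form.

The {\it antiholomorphic sections\/} associated with the potential
$\hb\ln\cK$ are the functions \eqref{u} with the fiber norm $|u|^2/\cK$. A
smooth positive measure $dm$ defines the Hilbert space $\cL(\cX)$ of
sections for which
$$
\|u\|_m^2=\frac1{2\pi\hb}\int_\cX\frac{|u|^2}{\cK}\,dm<\infty.
$$
The measure is called {\it reproducing\/} for $\omega$ if
$i\hb\opa\pa\ln\sum_j|e_j|^2=\omega$, where $\{e_j\}$ is an orthonormal
basis of this space. By \eqref{K}, it suffices that the $u_n$ form such a
basis.

\begin{lemma}\label{L1}
Let $\sigma(t)$ be smooth, positive and $\hb$-periodic, with mean
value~$1$, and let $dm=\sigma\,dt\,d\varphi$. Then
$\|u\|_m^2=\sum_n|c_n|^2$ for every function \eqref{u}. In particular, $dm$
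is a reproducing measure for $\omega$.
\end{lemma}

\begin{proof}
The substitution $(n,t)\mapsto(n+1,t+\hb)$ multiplies
$e^{2nt-\hb n(n+1)}$ by $e^{2t}$, a factor independent of $n$. Thus
$\cK(t+\hb)=e^{2t}\cK(t)$ and $p_{n+1}(t+\hb)=p_n(t)$. Cutting the line
into intervals of length $\hb$, we get
$$
\int_\bR p_n\sigma\,dt
=\int_0^\hb\Big(\sum_{j\in\bZ}p_{n-j}\Big)\sigma\,dt
=\int_0^\hb\sigma\,dt=\hb.
$$
Parseval's identity in $\varphi$ now gives
$\|u\|_m^2=\hb^{-1}\sum_n|c_n|^2\int_\bR p_n\sigma\,dt=\sum_n|c_n|^2$.
All terms are nonnegative, so the sums and integrals can be interchanged.
\end{proof}

The density chosen in \cite{K} is
\begin{equation}\label{Th}
\Theta(t)=\theta\Big(\frac{i\pi}\hb(\oz+z-\hb),\,q\Big)
=\sum_{j\in\bZ}(-1)^jq^{j^2}e^{2\pi ijt/\hb},\qquad q=e^{-\pi^2/\hb}.
\end{equation}
Its period $\hb$ and its mean value $1$ can be read off the series. To see
that it is positive, we compare it with the normal density
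$w(t)=(\pi\hb)^{-1/2}e^{-(t-\hb/2)^2/\hb}$. The comparison is the classical
Poisson argument for Jacobi's identity.

\begin{lemma}\label{L2}
We have $\Theta=\hb\,\cK w$. In particular, $\Theta>0$.
\end{lemma}

\begin{proof}
Completing the square gives $|u_n|^2w(t)=w(t-n\hb)$. So
$\hb\,\cK w=\hb\sum_nw(t-n\hb)$ is continuous and $\hb$-periodic. Its $j$th
Fourier coefficient is
$$
\int_\bR w(t)e^{-2\pi ijt/\hb}\,dt=(-1)^jq^{j^2},
$$
because $w$ has mean $\hb/2$ and variance $\hb/2$. These are the
coefficients in \eqref{Th}.
\end{proof}

Thus Lemma~\ref{L1} applies to $\sigma=\Theta$. As $\Theta/(\hb\cK)=w$, it
gives
\begin{equation}\label{norm}
\|u\|_m^2=\frac1{2\pi}\int_\cX|u|^2w\,dt\,d\varphi=\sum_n|c_n|^2,
\qquad dm=\Theta\,dt\,d\varphi.
\end{equation}
We denote this Hilbert space by $\cL$.

\section{Irreducible representations over the cylinder}

Let $\cD\subset\cL$ be the dense subspace of finite sums \eqref{u}. On
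$\cD$ consider the operators
\begin{equation}\label{ops}
\wh A=\gamma^{\hb\opa+\hb}(a_0),\qquad
\wh B=e^{\oz-\hb\opa-\hb/2}M(\wh A),\qquad
\wh C=\overline M(\wh A)\,e^{\hb\opa-\oz+\hb/2}.
\end{equation}
Here $\opa=\pa/\pa\oz$, and functions of $\opa$ act diagonally, since
$\opa u_n=nu_n$. The first order operator $X=\oz-\hb\opa-\hb/2$ generates
the group
$$
(e^{sX}u)(\oz)=e^{s\oz-\hb s(s+1)/2}\,u(\oz-s\hb),
$$
as one checks by differentiating in $s$. Hence $e^{\pm X}u_n=u_{n\pm1}$.
With $a_n=a(n\hb)$ and $M_n=M(a_n)$, formulas \eqref{ops} become
\begin{equation}\label{shift}
\wh Au_n=a_{n+1}u_n,\qquad \wh Bu_{n-1}=M_nu_n,\qquad
\wh Cu_n=\overline{M_n}\,u_{n-1}.
\end{equation}
The points $a_n$ are distinct and the numbers $M_n$ are nonzero. We can now
state and prove Karasev's theorem, with the last sentence of (a) corrected.

\begin{theorem}\label{T}
Let $\cX$ be the cylindric leaf \eqref{leaf}, and let $\hb>0$.

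{\rm(a)} The operators \eqref{ops} give an irreducible Hermitian
representation of \eqref{rel} in the space $\cL$ of $2\pi i$-periodic
antiholomorphic functions with the norm
\begin{equation}\label{G}
\|u\|^2=\frac1{4\pi\sqrt{\pi\hb}}\int_{0<\operatorname{Im}z<2\pi}
|u(\oz)|^2e^{-(\oz+z-\hb)^2/4\hb}\,d\oz\,dz.
\end{equation}
The Casimir elements take the values $K$ and $\varkappa_j(a_0)$. Data
$(a_0,K,M)$ and $(a_0',K',M')$ give unitarily equivalent representations
if and only if $K'=K$ and $a_0'=\gamma^{l\hb}(a_0)$ for some $l\in\bZ$.

{\rm(b)} The space $\cL$ is the space $\cL(\cX)$ of antiholomorphic
sections for the complex structure \eqref{z} and the K\"ahler form
$$
\omega=i\hb\opa\pa\ln\cK,\qquad \cK=\theta(\oz+z-\hb,\,e^{-\hb}).
$$
Its reproducing kernel is $\cK$.

{\rm(c)} The measure
\begin{equation}\label{dm}
dm=\frac12\,\theta\Big(\frac{i\pi}\hb(\oz+z-\hb),\,e^{-\pi^2/\hb}\Big)
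\,d\oz\,dz
\end{equation}
is reproducing for $\omega$, and $\|u\|_m=\|u\|$.
\end{theorem}

\begin{proof}
Since $\oz+z=2t$ and $d\oz\,dz=2\,dt\,d\varphi$, the norm \eqref{G} and the
measure \eqref{dm} are those of \eqref{norm}. Together with \eqref{K} and
\eqref{om}, this proves (b) and (c). It remains to prove (a).

{\it Relations.} By \eqref{M} and \eqref{shift},
$$
\wh C\wh Bu_n=\big(\rho(a_{n+1})-K\big)u_n,\qquad
\wh B\wh Cu_n=\big(\rho(a_n)-K\big)u_n.
$$
Since $a_n=\gamma^{-\hb}(a_{n+1})$, this gives the first relation in
\eqref{rel}, and also $\rho(\wh A)-\wh C\wh B=K$. Both $\wh C\wh A$ and
$\gamma^\hb(\wh A)\wh C$ send $u_n$ to $a_{n+1}\overline{M_n}\,u_{n-1}$.
The components of $\wh A$ are real and diagonal, so they commute, and
$\varkappa_j(\wh A)=\varkappa_j(a_0)$. The closure of a diagonal operator
is the same diagonal operator on its maximal domain, and $e^X$ is unitary
by \eqref{norm}. Therefore the closures satisfy $\wh A^*=\wh A$ and
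$\wh B^*=\wh C$.

{\it Irreducibility.} The joint eigenspaces of $\wh A$ are the lines
$\bC u_n$. A bounded operator commuting with the closed operators
\eqref{shift} thus has the form $u_n\mapsto\tau_nu_n$. Commutation with
$\wh B$ gives $M_n\tau_n=M_n\tau_{n-1}$, so the operator is scalar. The
module $\cD$ is also algebraically irreducible: a polynomial in $\wh A$
extracts some $u_n$ from any nonzero vector of $\cD$, and $\wh B$, $\wh C$
then produce all the others.

{\it Equivalence.} Equivalent representations have the same value $K$ and
the same set $\{a_n\}$ of joint eigenvalues, so the condition is necessary.
If it holds, then $a_n'=a_{n+l}$, and $|M_n'|=|M_{n+l}|$ by \eqref{M}.
Define $\tau_n$, $n\in\bZ$, by $\tau_0=1$ and
$\tau_nM_n'=\tau_{n-1}M_{n+l}$. Then $|\tau_n|=1$. By \eqref{shift}, the
unitary map $u_n\mapsto\tau_nu_{n+l}$ intertwines $\wh A'$, $\wh B'$ with
$\wh A$, $\wh B$, and hence $\wh C'$ with $\wh C$.
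\end{proof}

\begin{example}\label{E}
For the one-sheet hyperboloid of $\mathrm{su}(1,1)$ take $k=1$,
$\gamma^t(A)=A+t$, $\rho=A^2$, $K=-\lambda^2$ and $M=A-i\lambda$, with
$\lambda>0$. The points $a_0=0$ and $a_0=\hb/2$ give the same leaf and the
same Casimir value. The spectra of $\wh A$ are $\hb\bZ$ and
$\hb\bZ+\hb/2$, so the two representations are inequivalent. Thus the
independence of $a_0$ claimed in \cite[Theorem~7.1(a)]{K} fails. The extra
parameter in $\bR/\hb\bZ$ is familiar from quantum mechanics on a circle
\cite{KRP}, and the claim is not repeated in \cite[Theorem~3.1]{KN}.
\end{example}

\section{Tunneling in the form and in the measure}

By Lemma~\ref{L2}, $(\ln\cK)''=2/\hb+(\ln\Theta)''$. Hence \eqref{om} and
\eqref{dm} take the exact form
\begin{equation}\label{exact}
\omega=\Big(1+\frac\hb2(\ln\Theta)''\Big)\omega_0,\qquad
dm=\Theta\,dm^{\omega_0}.
\end{equation}
Put $x=2\pi t/\hb$. The series \eqref{Th} gives
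$\Theta=1-2q\cos x+O(q^4)$ as $q\to0$, uniformly in $x$ and together with
its first two $x$-derivatives. So $\pa_x^2\ln\Theta=2q\cos x+O(q^2)$. Since
$\frac\hb2\pa_t^2=\frac{2\pi^2}\hb\pa_x^2$, we obtain the tunneling terms.

\begin{corollary}
As $\hb\to0$, uniformly on $\cX$,
\begin{align*}
\omega&=\Big(1+\frac{4\pi^2}\hb\,e^{-\pi^2/\hb}\cos\frac{2\pi t}\hb
+O\big(\hb^{-1}e^{-2\pi^2/\hb}\big)\Big)\,\omega_0,\\
dm&=\Big(1-2e^{-\pi^2/\hb}\cos\frac{2\pi t}\hb
+O\big(e^{-4\pi^2/\hb}\big)\Big)\,dm^{\omega_0}.
\end{align*}
\end{corollary}

This proves \cite[(7.14)]{K}. It also proves \cite[(7.13)]{K} with the
additional factor $\hb^{-1}$, which cannot be omitted, as the value at
$t=0$ shows.

Finally, Lemma~\ref{L1} applies to $\sigma=1$. It also applies to
$\sigma=1+\frac\hb2(\ln\Theta)''$, which is periodic with mean~$1$ and is
positive by \eqref{om} and \eqref{exact}.

\begin{corollary}
The Liouville measures $dm^{\omega_0}$ and $dm^\omega=|\omega|$ are both
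reproducing for $\omega$. Each of them gives the same space $\cL$, with the
same norm, as the measure \eqref{dm}.
\end{corollary}

\noindent{\bf Remark.}
That a reproducing measure need not be unique is already pointed out at the
end of Section~3 of \cite{K}. On the cylinder this freedom is enough to
remove the tunneling term from the measure altogether. The tunneling term
in $\omega$ is determined by the kernel of $\cL$ and is the same for all
these choices.

\begin{thebibliography}{99}

\bibitem{K} M.~V.~Karasev, Quantum surfaces, special functions, and the
tunneling effect, {\it Lett. Math. Phys.} {\bf 56} (2001), 229--269;
arXiv:math/0106187.

\bibitem{KN} M.~V.~Karasev and E.~M.~Novikova, Coherent transforms and
irreducible representations corresponding to complex structures on a
cylinder and on a torus, {\it Mat. Zametki} {\bf 70} (2001), 854--874;
arXiv:math/0110164.

\bibitem{KRP} K.~Kowalski, J.~Rembieli\'nski and L.~C.~Papaloucas, Coherent
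states for a quantum particle on a circle, {\it J. Phys. A} {\bf 29}
(1996), 4149--4167; arXiv:quant-ph/9801029.

\bibitem{GO} J.~A.~Gonz\'alez and M.~A.~del Olmo, Coherent states on the
circle, {\it J. Phys. A} {\bf 31} (1998), 8841--8857;
arXiv:quant-ph/9809020.

\bibitem{GI} A.~Ghanmi and A.~Intissar, Construction of concrete
orthonormal basis for $(L^2,\Gamma,\chi)$-theta functions associated to
discrete subgroups of rank one in $(\bC,+)$, arXiv:1212.1870.

\bibitem{S} T.~J.~Stieltjes, Recherches sur les fractions continues,
{\it Ann. Fac. Sci. Toulouse} {\bf 8} (1894), J1--J122.

\bibitem{A} R.~Askey, Orthogonal polynomials and theta functions,
{\it Proc. Sympos. Pure Math.} {\bf 49}, Part~2 (1989), 299--321.

\bibitem{C} J.~S.~Christiansen, The moment problem associated with the
Stieltjes--Wigert polynomials, {\it J. Math. Anal. Appl.} {\bf 277} (2003),
218--245.

\bibitem{AGH} I.~Aremua, J.~P.~Gazeau and M.~N.~Hounkonnou, Action-angle
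coherent states for quantum systems with cylindric phase space,
arXiv:1111.4908.

\bibitem{H} J.~T.~Hartwig, Pseudo-unitarizable weight modules over
generalized Weyl algebras, arXiv:0803.0687.

\end{thebibliography}

\end{document}
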